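\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}[lemma]{Statement}
\def\wgt{\mathop{\rm wgt}\nolimits}
\def\amc{\mathop{\rm AMC}\nolimits}
\def\css{\mathop{\rm CSS}\nolimits}
\def\XX{\mathbb X}

\begin{document}

\title{Abelian multi-cycle codes with linear distance and linear confinement.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that abelian multi-cycle (AMC) codes can be asymptotically good. For any number $D\ge4$ of blocks and any $m\ge2$, we construct AMC codes over cyclic groups with rate arbitrarily close to one, distance linear in the length $n$, and stabilizer generators of weight $O(n^{1/m})$. The earlier existence bound for this family gives distances at most of order $n^{1/2}$. For $D\ge4m+2$, the symmetric codes also have linear confinement and constant soundness, so that one round of measurements suffices to handle a constant fraction of data and syndrome errors. Field elements take polylogarithmically many bits. Qubit AMC codes achieve the same parameters up to factors $n^{o(1)}$. The blocks are Kronecker sums of circulant matrices, analyzed with the help of product expansion of Reed--Solomon codes.
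\end{abstract}
\maketitle

\section{Introduction.}

A fault-tolerant quantum memory has to work with unreliable syndromes. Single-shot error correction \cite{Bombin,Campbell} does this with one round of measurements. Its accuracy is controlled by confinement \cite{Quintavalle}, the growth of the syndrome weight with the weight of the error. Natural single-shot codes come from long chain complexes, such as the higher-dimensional quantum hypergraph-product (QHP) codes \cite{Zeng}. Their distances, however, grow no faster than the square root of the length.

To shorten these codes, Lin, Lim, Kovalev, and Pryadko \cite{AMC} introduced abelian multi-cycle (AMC) codes, defined by $D$ elements of an abelian group algebra. The family includes rotated four-dimensional toric codes \cite{Aasen}. Many short examples have since been found \cite{Mian,Menon}, some with verified soundness.

The asymptotic theory has left a wide gap. The existence bound in Statement 4 of Ref.~\onlinecite{AMC} comes from QHP codes contained in the family. At a finite rate, it gives distance exponents approaching $1/2$, with generator weights up to $O(n^{1/D})$. The upper bound in Statement 5 of the same work allows a linear distance. Further, the four-block toric examples have confinement exponent $1/2$, while the decoding analysis in Ref.~\onlinecite{AMC} singles out exponent one as sufficient for a constant decoding window. We know of no published family of single-shot AMC codes with distance exponent above $1/2$.

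More is known for less symmetric codes. Homological products give good codes with generator weights $O(n^{1/2})$ \cite{BH} and $O(n^{1/m})$ \cite{GG}; Ref.~\onlinecite{GG} establishes local testability for $m=2$. Following Ref.~\onlinecite{DLV}, good quantum locally testable codes of bounded weight were recently obtained from non-abelian cubical complexes \cite{GJ,CHLT,BLN}. None of these constructions is of the AMC form, where a single abelian group acts with a bounded number of orbits on the qudits and on the checks.

In this work, we close the gap for the distance and reach the optimal confinement exponent. For any $D\ge4$ and $m\ge2$, we give AMC codes with any rate below one, distance $\Omega(n)$, and generator weights $O(n^{1/m})$. At the middle level of a complex with $D\ge4m+2$, both error types have linear confinement. The alphabet has size $2^{O(\log^m n)}$; for qubits we lose factors $n^{o(1)}$. Like the finite-rate family of Ref.~\onlinecite{AMC}, these codes have polynomially growing generator weights, and thus are not LDPC codes in the strict sense.

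The proofs rely on the product-expansion theorem of Gay and Jeronimo \cite{GJ}, and on the closure technique of Kalachev and Panteleev \cite{KP}. The new ingredients are the choice of the blocks, a decomposition which reduces any light cycle to problems of constant size, and the solution of those problems.

\section{Definitions.}

All fields have characteristic two. Let $G$ be an abelian group of order $\ell$, and let $a_1,\ldots,a_D\in F[G]$. Up to the order of blocks, $\mathcal Q=\amc(a_1,\ldots,a_D)$ is the Koszul complex \cite{Mian},
\begin{equation}
\mathcal Q_j=F[G]\otimes\Lambda^j,\qquad
\partial=\sum_{i=1}^D a_i\,\iota_i .
\end{equation}
Here $\Lambda^j$ has a basis labeled by the $j$-element subsets of $\{1,\ldots,D\}$. The operator $\iota_i$ deletes $i$ from a subset, and gives zero if $i$ is absent. For $b\in F^D$ we write $\iota(b)=\sum_i b_i\iota_i$.

Denote by $Q_j$ the matrix of $\partial$ at level $j$. The level-$j$ code $\css(Q_j,Q_{j+1}^T)$ has length $n=\binom Dj\ell$. Its dimension $k_j$ is that of the $j$\,th homology group. The homological distance $d_j$ is the minimum weight of a cycle in $\mathcal Q_j$ which is not a boundary.

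Complementing the subsets and inverting the group elements turns $Q_{j+1}^T$ into $Q_{D-j}$. Hence the code distance is $d=\min(d_j,d_{D-j})$, and any result about levels $j$ and $D-j$ covers both error types. If each $a_i$ has weight at most $\omega$, all rows and columns of the check matrices have weights at most $D\omega$.

The \emph{support} of a chain is the set of group elements at which some block is non-zero. We say that level $j$ is $C$-\emph{sound} if for every $e\in\mathcal Q_j$ there is $e'\in\mathcal Q_j$ such that
\begin{equation}
\partial e'=\partial e,\qquad \wgt e'\le C\wgt(\partial e).
\label{eq:sound}
\end{equation}
The confinement profile $w_{\rm S}(w)$ is the least syndrome weight of an error whose minimum weight modulo boundaries is $w$. Soundness implies
\begin{equation}
w_{\rm S}(w)\ge w/C,\qquad w<d_j/2.
\label{eq:confinement}
\end{equation}
Indeed, take $e$ of weight $w$ and the lightest $e'$ with the same syndrome. The cycle $e-e'$ has weight below $d_j$, so it is a boundary, and $\wgt e'=w$.

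Finally, consider codes $\mathcal C_\mu\subseteq F^{N_\mu}$, $1\le\mu\le m$, and the grid $N_1\times\cdots\times N_m$. A \emph{line word} is a codeword of $\mathcal C_\mu$ placed on a line parallel to axis $\mu$. The codes are $\rho$-\emph{product-expanding} \cite{KP} if every sum $v$ of line words can be written as such a sum on lines of total length at most $\wgt(v)/\rho$. Rescaling the coordinates of individual codes preserves this property. We use the following result; see also Refs.~\onlinecite{CHLT,BLN}.

\begin{statement}[Uniform product expansion \cite{GJ}]
\label{th:GJ}
Fix $m$, $\gamma\ge1$, and $\beta>0$. There is $\rho\in(0,1]$ with the following property. Let $N_\mu=2^{h_\mu}+1$ be sufficiently large distinct lengths with ratios at most $\gamma$, and let $F$ contain all $N_\mu$-th roots of unity. For each $\mu$, take a Reed--Solomon code over $F$ evaluated on the $N_\mu$-th roots of unity, with rate in $[\beta,1-\beta]$. Then these codes are $\rho$-product-expanding.
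\end{statement}

\section{Construction and code properties.}

\subsection{Kronecker-sum AMC complexes.}
\label{sec:construction}

Fix $D\ge4$, $m\ge2$, and a target rate $R<1$. All constants below depend only on these three numbers. Choose $\eta>0$ such that $4^D\eta\le1/2$ and $(1-4^D\eta)^m\ge R$.

For a large integer $h$ divisible by $2^{m+1}$, set
\begin{equation}
h_\mu=h+2^\mu,\quad N_\mu=2^{h_\mu}+1,\quad
G=\prod_{\mu=1}^m C_{N_\mu}.
\end{equation}
The $h_\mu$ have distinct 2-adic valuations, so the $N_\mu$ are pairwise coprime. Thus $G$ is cyclic, and $N_\mu=\Theta(\ell^{1/m})$.

Let $F$ be any finite field whose degree over $\mathbb F_2$ is divisible by every $2h_\mu$. It contains the $N_\mu$-th roots of unity, and its degree can be taken to be $O(\log^m\ell)$. Pick $\lambda_1,\ldots,\lambda_m\in F$ linearly independent over $\mathbb F_4$.

Denote $\XX=\mathbb F_4^D$. Divide the $N_\mu$ Fourier frequencies of $C_{N_\mu}$ into intervals labeled by $\alpha\in\XX$. Each interval with $\alpha\ne0$ has length $\lfloor\eta N_\mu\rfloor$, and the interval with $\alpha=0$ takes the remaining frequencies. Let $\pi_{\mu,\alpha}\in F[C_{N_\mu}]$ be the idempotent projecting onto the interval $\alpha$. Our complex is defined by
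\begin{equation}
a_i=\sum_{\mu=1}^m\lambda_\mu\sum_{\alpha\in\XX}\alpha_i\,\pi_{\mu,\alpha},
\qquad 1\le i\le D.
\label{eq:blocks}
\end{equation}
Each block is a Kronecker sum of $m$ circulant matrices. It is supported on the coordinate axes of $G$, so that
\begin{equation}
\omega\le\sum\nolimits_\mu N_\mu=O(\ell^{1/m}).
\end{equation}

Up to coordinate rescaling, the kernel of $\pi_{\mu,\alpha}$ is a Reed--Solomon code on the roots of unity, with rate in $[\eta/2,1-\eta/2]$. Statement \ref{th:GJ} therefore gives one constant $\rho$ valid for all choices of one such kernel per axis. Set
\begin{equation}
\theta=\rho/4^m,\qquad \delta=(1+1/\theta)^{-m}.
\label{eq:constants}
\end{equation}

\subsection{Code dimension.}

For $x=(x_1,\ldots,x_m)\in\XX^m$, define $\Pi_x=\prod_\mu\pi_{\mu,x_\mu}$. These orthogonal idempotents sum to one. On the image of $\Pi_x$, the boundary operator is
\begin{equation}
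\partial=\iota\Bigl(\sum\nolimits_\mu\lambda_\mu x_\mu\Bigr).
\label{eq:symbol}
\end{equation}
The vector in parentheses vanishes only for $x=0$. For any non-zero vector $b$, the complex with differential $\iota(b)$ is exact. We obtain:

\begin{statement}
\label{th:k}
A cycle $z$ is a boundary if and only if $\Pi_0z=0$. Further, $k_j=\binom Dj\kappa$, where $\kappa=\mathop{\rm rank}\Pi_0\ge R\ell$.
\end{statement}

\subsection{Distance bounds.}

In Appendix \ref{sec:proof-d} we prove:

\begin{statement}
\label{th:d}
For the complex (\ref{eq:blocks}), $d_j\ge\delta\ell$ at every level $1\le j\le D$. Every non-zero cycle at these levels has weight at least $\theta^m\min_\mu N_\mu$.
\end{statement}

Thus the code at any level $0<j<D$ has rate at least $R$ and distance $\Omega(n)$. This matches, up to a constant, the upper bound $d\le\ell$ which follows from Statement 5 of Ref.~\onlinecite{AMC}.

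In particular, take $D=4$ and $j=2$, the case of most practical interest. A syndrome error which passes all metachecks but is not a valid syndrome is a non-trivial cycle at level one. Hence the single-shot distance is linear as well. The syndrome distance is $\Theta(n^{1/m})$, of the same order as the generator weights. This already gives polynomial soundness, since any error with a non-zero syndrome $s$ has weight at most $n=O[(\wgt s)^m]$.

\subsection{Confinement and single-shot correction.}

In longer complexes the confinement is linear. The following is proved in Appendix \ref{sec:proof-sound}.

\begin{statement}
\label{th:sound}
For the complex (\ref{eq:blocks}), each level $2m<j\le D$ is $C$-sound, with $C=\binom Dj/\delta$.
\end{statement}

For $D=4m+2$ and $j=D/2$, Eqs.~(\ref{eq:sound}) and (\ref{eq:confinement}) therefore hold for both error types.

Single-shot correction follows by the argument of Campbell \cite{Campbell}. Suppose the measured syndrome is $\tilde s=\partial e+v$. Choose the lightest $v'$ such that $\tilde s-v'$ is a valid syndrome, and then the lightest correction $e'$ with this syndrome.

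\begin{statement}
At a $C$-sound level $j$, assume $2\wgt e+4C\wgt v<d_j$. Then the residual error $e-e'$ is equivalent to an error of weight at most $2C\wgt v$.
\end{statement}

\begin{proof}
We have $\wgt v'\le\wgt v$ and $\partial(e-e')=v'-v$. By soundness, some $e''$ of weight at most $2C\wgt v$ has the same syndrome as $e-e'$. Minimality of $e'$ gives $\wgt e'\le\wgt e+\wgt e''$. The cycle $e-e'-e''$ has weight below $d_j$, so it is a boundary.
\end{proof}

\subsection{Qubit codes.}

The field $F$ can be absorbed into the group. In Appendix \ref{sec:proof-binary} we prove:

\begin{statement}
\label{th:binary}
For any $D\ge4$, $m\ge2$, $R<1$, and $0<j<D$, there is an infinite family of level-$j$ AMC codes over $\mathbb F_2$ with rate at least $R-o(1)$, distance $\Omega(n/r)$, and generator weights $O(rn^{1/m})$. Here
$$
\log r=O\bigl[(\log n)^{1-1/(2m)}\bigr],\quad\text{so that}\quad r=n^{o(1)}.
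$$
If $\min(j,D-j)>2m$, both error types satisfy Eq.~(\ref{eq:sound}) with $C=O(r)$.
\end{statement}

\section{Conclusion}

The square-root distance of QHP codes is not a limitation of single-shot AMC codes. A single cyclic group supports codes with rate close to one, linear distance, linear confinement, and generator weights $O(n^{\epsilon})$ for any $\epsilon>0$.

The results are asymptotic. The constants are far too poor for short codes, we give no efficient decoder, and we make no claim about circuit-level thresholds. Our generator weights also exceed those of the non-abelian constructions \cite{GJ,CHLT}. Some growth is unavoidable, since a Bravyi--Terhal-type bound keeps the distance of bounded-weight codes on abelian groups polynomially below $n$ \cite{Arnault}. It remains open whether polylogarithmic weights suffice for the parameters obtained here, and whether linear confinement with weights $O(n^\epsilon)$ can be combined with linear distance already at $D=4$.

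\appendix

\section{Decomposition of light chains}
\label{sec:decomposition}

For $S\subseteq\{1,\ldots,m\}$, let $G_S=\prod_{\mu\in S}C_{N_\mu}$. A \emph{flat} is a coset $\phi=gG_S$, with direction set $S(\phi)=S$. A line is a flat with $|S|=1$. Denote by $V_\phi$ the space of vectors supported on $\phi$.

Given $\Omega\subseteq G$, call a flat \emph{dense} if
$$
|\Omega\cap\phi|\ge\theta^{|S(\phi)|}|\phi|.
$$
Let $Y$ be the union of the dense flats. Then $\Omega\subseteq Y$. Flats with the same direction set are disjoint, so
\begin{equation}
|Y|\le\sum\nolimits_S\theta^{-|S|}|\Omega|=|\Omega|/\delta.
\label{eq:Y}
\end{equation}
Let $\mathcal Y$ be the family of all non-empty intersections of one or more maximal flats contained in $Y$. Its members are flats.

The first two lemmas adapt the closed and inner-generated sets of Ref.~\onlinecite{KP} to arbitrary subfamilies of $\mathcal Y$.

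\begin{lemma}
\label{th:closed}
Let $\mathcal Z\subseteq\mathcal Y$ have union $Z$. A line $L$ contained in no member of $\mathcal Z$ satisfies $|L\cap Z|<\rho|L|$.
\end{lemma}

\begin{proof}
Let $L$ have direction $\mu$. First suppose $L\not\subseteq Y$. Each point $p\in L\cap Y$ lies on a dense flat $pG_T$ with $\mu\notin T$. For a given $T$ there are fewer than $\theta|L|$ such points, since otherwise $LG_T$ would be dense. Hence $|L\cap Y|<2^m\theta|L|$.

Next, let $L$ be any line in direction $\mu$, and let $S$ satisfy $\mu\notin S$ and $LG_S\not\subseteq Y$. Some line $L'\subseteq LG_S$ parallel to $L$ is not contained in $Y$. Distinct points $p\in L$ with $pG_S\subseteq Y$ give distinct points of $L'\cap Y$. Thus there are fewer than $2^m\theta|L|$ of them.

Now take $L$ as in the lemma and $p\in L\cap Z$. Some maximal flat $pG_S$ of $Y$ does not contain $L$. Then $\mu\notin S$, and $LG_S\not\subseteq Y$ by maximality. Summing over $S$ gives $|L\cap Z|<4^m\theta|L|=\rho|L|$.
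\end{proof}

\begin{lemma}
\label{th:inner}
Let $v$ be supported on $Z$, with $\Pi_xv=0$. Then $v$ is a sum of line words for the codes $\ker\pi_{\mu,x_\mu}$, on lines contained in members of $\mathcal Z$.
\end{lemma}

\begin{proof}
The kernel of $\Pi_x$ is spanned by line words. Call a line \emph{outer} if no member of $\mathcal Z$ contains it. Choose a decomposition of $v$ which minimizes the total length $t$ of the outer lines used, and let $v'$ be the sum of the outer words. This vector is supported on $Z$. If $t>0$, Lemma \ref{th:closed} gives $\wgt v'<\rho t$. By product expansion, $v'$ has a decomposition of total length less than $t$, a contradiction.
\end{proof}

Let $\mathcal F_T$ be the space of $F$-valued functions of $x\in\XX^m$ which depend only on the $x_\mu$ with $\mu\in T$. Identify $f\in\mathcal F_T$ with the element $\sum_xf(x)\Pi_x$, which belongs to $F[G_T]$. For $y\in\XX^S$, write $\Pi_y=\prod_{\mu\in S}\pi_{\mu,y_\mu}$.

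For each $\phi\in\mathcal Y$ and $y\in\XX^{S(\phi)}$, choose a subspace $W_{\phi,y}$ such that
\begin{equation}
\Pi_yV_\phi=W_{\phi,y}\oplus
\sum_{\psi\in\mathcal Y,\ \psi\subsetneq\phi}\Pi_yV_\psi .
\label{eq:W}
\end{equation}
Choose a basis in each $W_{\phi,y}$, and label all these basis vectors $w_\tau$. Each index $\tau$ comes with a flat $\phi_\tau$, its direction set $S_\tau$, a label $y_\tau$, and the complement $U_\tau$ of $S_\tau$. Define
$$
\Delta_\tau=\{T\subseteq U_\tau:\ \phi_\tau G_T\subseteq Y\}.
$$
This family is closed under taking subsets. If $Y\ne G$, then $U_\tau\notin\Delta_\tau$. For any such family $\Delta$, put $J_\Delta=\sum_{T\in\Delta}\mathcal F_T$.

\begin{lemma}
\label{th:atoms}
(a) The vectors supported on $Y$ are exactly the sums $\sum_\tau f_\tau w_\tau$ with $f_\tau\in J_{\Delta_\tau}$. (b) If $\sum_\tau f_\tau w_\tau=0$ with $f_\tau\in\mathcal F_{U_\tau}$, then all $f_\tau=0$.
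\end{lemma}

\begin{proof}
(a) For $f\in\mathcal F_T$, the vector $fw_\tau$ is supported on $\phi_\tau G_T$. Hence all such sums are supported on $Y$. Conversely, functions of the variables in $S_\tau$ act on $w_\tau$ as scalars. Equation (\ref{eq:W}) and induction on $|S(\phi)|$ then give, for $\phi\in\mathcal Y$,
$$
V_\phi=\sum_{\tau:\ \phi_\tau\subseteq\phi}\mathcal F_{S(\phi)\setminus S_\tau}\,w_\tau .
$$
Here $S(\phi)\setminus S_\tau\in\Delta_\tau$. Summing over the maximal flats proves (a).

(b) Fix $x\in\XX^m$, and let $x|_\phi$ be its restriction to $S(\phi)$. Applying $\Pi_x$ to the relation gives $\Pi_x\sum_\phi v_\phi=0$, where
$$
v_\phi=\sum_{\tau:\ \phi_\tau=\phi,\ y_\tau=x|_\phi}f_\tau(x)\,w_\tau\in W_{\phi,x|_\phi}.
$$
It suffices to show that all $v_\phi$ vanish for every $x$.

Suppose that $\mathcal Z=\{\psi:v_\psi\ne0\}$ is non-empty, and let $\phi$ be a maximal member. By Lemma \ref{th:inner}, $\sum_{\psi\in\mathcal Z}v_\psi=\sum_{\psi\in\mathcal Z}c_\psi$, where $c_\psi$ is a sum of line words inside $\psi$. The vector $v_\phi-c_\phi$ is therefore supported on the intersections $\phi\cap\psi$, with $\psi\in\mathcal Z\setminus\{\phi\}$. The non-empty ones are members of $\mathcal Y$ properly contained in $\phi$.

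Apply $\Pi_y$ with $y=x|_\phi$. It annihilates $c_\phi$ and fixes $v_\phi$. Hence $v_\phi$ lies in both summands of Eq.~(\ref{eq:W}), so $v_\phi=0$, a contradiction.
\end{proof}

Consequently, a level-$j$ chain supported on $Y$ has a unique expansion
\begin{equation}
z=\sum\nolimits_\tau z_\tau w_\tau,\qquad z_\tau\in J_{\Delta_\tau}\otimes\Lambda^j.
\label{eq:expansion}
\end{equation}
By Eq.~(\ref{eq:symbol}), the boundary operator acts on each coefficient separately, as
\begin{equation}
\partial=\iota(b)+\sum_{\mu\in U}\partial_\mu,\qquad
\partial_\mu=\lambda_\mu\,\iota(x_\mu).
\label{eq:local}
\end{equation}
Here $U=U_\tau$ and $b=\sum_{\mu\in S_\tau}\lambda_\mu y_{\tau,\mu}$. By Lemma \ref{th:atoms}(b), $z$ is a cycle if and only if every $z_\tau$ is a cycle of (\ref{eq:local}). The size of these remaining problems does not depend on $\ell$.

\section{Proof of Statement \ref{th:d}}
\label{sec:proof-d}

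Let $z$ be a cycle at level $j\ge1$, with support $\Omega$ of size less than $\delta\ell$. By Eq.~(\ref{eq:Y}), $Y\ne G$. In the expansion (\ref{eq:expansion}),
$$
\Pi_0z=\sum_{\tau:\ y_\tau=0}z_\tau(0)\,\Pi_0w_\tau .
$$
Consider a term with $y_\tau=0$, so that $b=0$. Fix $i\le D$. For $T\subseteq U_\tau$, let $x^T$ have $x_\mu$ equal to the $i$\,th unit vector for $\mu\in T$, and to zero otherwise.

Since $U_\tau\notin\Delta_\tau$, the function $z_\tau$ is a sum of functions each independent of at least one variable in $U_\tau$. In characteristic two, this implies
$$
\sum_{T\subseteq U_\tau}z_\tau(x^T)=0.
$$
At the point $x^T$, the operator (\ref{eq:local}) equals $(\sum_{\mu\in T}\lambda_\mu)\iota_i$. The coefficient is non-zero for $T\ne\emptyset$, so $\iota_iz_\tau(x^T)=0$ for all such $T$. Hence also $\iota_iz_\tau(0)=0$.

This holds for every $i$, and $j\ge1$, so $z_\tau(0)=0$. Thus $\Pi_0z=0$, and $z$ is a boundary by Statement \ref{th:k}.

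Now suppose $|\Omega|<\theta^m\min_\mu N_\mu$. Then only single points can be dense, and $Y=\Omega$ contains no line. Each $z_\tau$ is constant and is annihilated by (\ref{eq:local}) at every $x$. Comparing two points which differ by the $i$\,th unit vector in one variable gives $\iota_iz_\tau=0$. Hence $z=0$.\qed

\section{Proof of Statement \ref{th:sound}}
\label{sec:proof-sound}

We first treat $x_1,\ldots,x_u$ as formal vector variables, each with $D$ components. The multidegree of a monomial lists its total degrees in the individual vectors. A set of multidegrees is \emph{lower} if it is closed under decreasing the entries.

\begin{lemma}
\label{th:poly}
Let $z$ be a polynomial cycle of the operator (\ref{eq:local}), with $U=\{1,\ldots,u\}$, at level $j\ge u\ge1$. If its multidegrees lie in a lower set, then $z=\partial c$ for some $c$ with multidegrees in the same set.
\end{lemma}

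\begin{proof}
Shifting and rescaling the variables preserves lower sets, so assume $b=0$ and $\lambda_\mu=1$. We may also assume $j\le D$.

The space $\mathcal M$ of polynomial chains is a module over the exterior algebra $\mathcal E$ generated by $\partial_1,\ldots,\partial_u$. It is graded by multidegree and level. It splits into finite-dimensional submodules according to the sum of the total degree and the level.

A homogeneous element not annihilated by $\partial_1\cdots\partial_u$ generates a free submodule. Since $\mathcal E$ is self-injective, this submodule is a graded direct summand. Hence $\mathcal M=\mathcal M_{\rm free}\oplus\mathcal M'$, where $\partial_1\cdots\partial_u\mathcal M'=0$.

We use Saito's division theorem \cite{Saito}. Let $x_1,\ldots,x_u$ be elements of a finite-rank free module over a Noetherian ring, and let $I$ be the ideal generated by the coefficients of $x_1\wedge\cdots\wedge x_u$. If a $p$-form $\xi$ satisfies $x_1\wedge\cdots\wedge x_u\wedge\xi=0$ and $p<\mathop{\rm depth}I$, then $\xi=\sum_\mu x_\mu\wedge\xi_\mu$ for some forms $\xi_\mu$.

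In our case $I$ is generated by the maximal minors of a generic $u\times D$ matrix, and has depth $D-u+1$ \cite{Eagon}. Complementing subsets identifies level $j'$ with $(D-j')$-forms, and $\partial_\mu$ with the wedge product by $x_\mu$. Thus every element of $\mathcal M'$ at a level $j'\ge u$ lies in $\sum_\mu\partial_\mu\mathcal M$. Projecting onto $\mathcal M'$, it lies in $\sum_\mu\partial_\mu\mathcal M'$. Descending induction from level $D$ shows that $\mathcal M'$ vanishes at all levels $j'\ge u$. In particular, $z\in\mathcal M_{\rm free}$.

Choose a homogeneous $\mathcal E$-basis of $\mathcal M_{\rm free}$. Let $\sigma$ delete the factor $\partial_1$ from each monomial of $\mathcal E$ in the corresponding expansion, giving zero if this factor is absent. Then $\sigma\partial+\partial\sigma=1$. The map $\sigma$ lowers the degree in $x_1$ by one and preserves the other degrees. Take $c=\sigma z$.
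\end{proof}

We return to functions on $\XX^U$. They have a basis of monomials with all exponents at most three. The space $J_\Delta$ is spanned by those monomials for which the set of $\mu$ with positive degree in $x_\mu$ belongs to $\Delta$. For a partition $U=A\sqcup B$, let $J_\Delta(B)\subseteq J_\Delta$ be spanned by those monomials which also have degree at most two in each $x_\mu$, $\mu\in B$. We allow the empty family $\Delta$, for which $J_\Delta=0$.

\begin{lemma}
\label{th:fill}
Assume $U\notin\Delta$ and $j\ge2|A|+|B|$. For any $b\in F^D$, every cycle of (\ref{eq:local}) in $J_\Delta(B)\otimes\Lambda^j$ is the boundary of a chain in $J_\Delta(B)\otimes\Lambda^{j+1}$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $U=\emptyset$, then $J_\Delta=0$. If $A=\emptyset$ and $B\ne\emptyset$, all exponents in $\partial z$ are at most three. The equation $\partial z=0$ is then a formal polynomial identity, and Lemma \ref{th:poly} applies.

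Otherwise, pick $\mu\in A$. Set $B'=B\cup\{\mu\}$, and define
$$
\Delta^*=\{T\subseteq U:\ T\cup\{\mu\}\in\Delta\}\subseteq\Delta.
$$
Let $P$ retain the monomials of degree at most one in $x_\mu$. The components of $Pz$ lie in $J_\Delta(B')$, and those of $z-Pz$ lie in $J_{\Delta^*}(B)$.

The operator $P$ commutes with all terms of $\partial$ except $\partial_\mu$. Since $\partial z=0$,
$$
s\equiv\partial Pz=(\partial_\mu P-P\partial_\mu)z .
$$
The commutator annihilates monomials independent of $x_\mu$. It leaves the other vector variables unchanged, and its output has degree at most two in $x_\mu$. Hence $s$ is a cycle in $J_{\Delta^*}(B')\otimes\Lambda^{j-1}$.

Since $j-1\ge2(|A|-1)+|B'|$, induction gives $s=\partial v$ with $v\in J_{\Delta^*}(B')\otimes\Lambda^j$. Now write $z$ as a sum of two cycles,
$$
z=(Pz-v)+(z-Pz+v).
$$
The first lies in $J_\Delta(B')\otimes\Lambda^j$. By induction, it bounds a chain with components in $J_\Delta(B')\subseteq J_\Delta(B)$.

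The second lies in $J_{\Delta^*}(B)\otimes\Lambda^j$. For each fixed value of $x_\mu$, it is a cycle in the variables $U\setminus\{\mu\}$, with $b$ replaced by $b+\lambda_\mu x_\mu$. The associated family is $\{T\in\Delta^*:\mu\notin T\}$, which does not contain $U\setminus\{\mu\}$. Apply induction separately for each value of $x_\mu$. Since $J_{\Delta^*}(B)$ allows arbitrary dependence on $x_\mu$, the resulting chains combine into one with components in $J_{\Delta^*}(B)\subseteq J_\Delta(B)$.
\end{proof}

\noindent{\bf Proof of Statement \ref{th:sound}.}
Let $e\in\mathcal Q_j$ with $j>2m$, and let $\Omega$ be the support of $z=\partial e$. If $|\Omega|\ge\delta\ell$, take $e'=e$. Its weight is at most $\binom Dj\ell\le C\wgt z$.

Otherwise $Y\ne G$. Expand $z$ as in Eq.~(\ref{eq:expansion}). Each $z_\tau$ is a cycle at level $j-1\ge2|U_\tau|$. Lemma \ref{th:fill} with $B=\emptyset$ gives $z_\tau=\partial c_\tau$, where $c_\tau\in J_{\Delta_\tau}\otimes\Lambda^j$.

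The chain $e'=\sum_\tau c_\tau w_\tau$ has boundary $z$, and is supported on $Y$ by Lemma \ref{th:atoms}(a). By Eq.~(\ref{eq:Y}), $\wgt e'\le\binom Dj|Y|\le C\wgt z$.\qed

\section{Proof of Statement \ref{th:binary}}
\label{sec:proof-binary}

For a large $M$, take distinct primes $p_1,\ldots,p_m\in[M,2M]$. By the Chinese remainder theorem, there is $h=\Theta(M^{2m})$, divisible by $2^{m+1}$, such that $h_\mu\equiv p_\mu\pmod{p_\mu^2}$ for all $\mu$. Then $2h_\mu=p_\mu t_\mu$ with coprime factors. Define
$$
H=\prod_{\mu=1}^m\mathbb F_{2^{p_\mu}}^*\times\mathbb F_{2^{t_\mu}}^*,
\qquad r=|H|.
$$
The order $r$ is odd, and $\log r=O(h^{1-1/(2m)})$, while $\log\ell=\Theta(h)$.

The algebra $\mathbb F_2[H]$ is a direct sum of fields $K$, one for each Galois orbit of characters of $H$. Call $K$ \emph{large} if its degree is divisible by every $2h_\mu$. A character is specified by one non-zero element from each of the $2m$ fields in the definition of $H$. For all but an $o(1)$ fraction of characters, each of these elements generates its field, and then $K$ is large. Thus the large components have total dimension $(1-o(1))r$.

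Define $\tilde a_i\in\mathbb F_2[G\times H]=\bigoplus_KK[G]$ componentwise. For a large $K$, use Eq.~(\ref{eq:blocks}) with $F=K$. For the other components, set all $\tilde a_i=1$. The weights of these elements are at most $r\sum_\mu N_\mu$.

The resulting binary AMC complex is the direct sum of its components. Those which are not large are exact, with a contraction acting only on the exterior factor. Statement \ref{th:k} then gives a rate of at least $(1-o(1))R$.

Let $z$ be a binary cycle at a positive level, and let $\Omega$ be the projection of its support onto $G$. Every component of $z$ is supported on $\Omega$. If $\wgt z<\delta\ell$, each component is a boundary by Appendix \ref{sec:proof-d}. Hence the distance is at least $\delta\ell=\Omega(n/r)$.

If in addition $z=\partial e$, with $e$ at a level $j>2m$, each component bounds a chain supported on $Y$ by Appendix \ref{sec:proof-sound}. The set $Y$ depends only on $\Omega$, so the sum of these chains is supported on $Y\times H$. Its weight is at most $r\binom Dj\wgt(z)/\delta$. For $\wgt z\ge\delta\ell$, the same bound holds for $e$ itself.\qed

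\begin{thebibliography}{99}
\bibitem{Bombin} H. Bomb\'in, Single-shot fault-tolerant quantum error correction, Phys. Rev. X {\bf 5}, 031043 (2015).
\bibitem{Campbell} E. T. Campbell, A theory of single-shot error correction for adversarial noise, Quantum Sci. Technol. {\bf 4}, 025006 (2019).
\bibitem{Quintavalle} A. O. Quintavalle, M. Vasmer, J. Roffe, and E. T. Campbell, Single-shot error correction of three-dimensional homological product codes, PRX Quantum {\bf 2}, 020340 (2021).
\bibitem{Zeng} W. Zeng and L. P. Pryadko, Higher-dimensional quantum hypergraph-product codes with finite rates, Phys. Rev. Lett. {\bf 122}, 230501 (2019).
\bibitem{AMC} H.-K. Lin, P. K. Lim, A. A. Kovalev, and L. P. Pryadko, Abelian multi-cycle codes for single-shot error correction, arXiv:2506.16910.
\bibitem{Aasen} D. Aasen, J. Haah, M. B. Hastings, and Z. Wang, Geometrically enhanced topological quantum codes, arXiv:2505.10403.
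\bibitem{Mian} F. A. Mian, O. Gwilliam, and S. Krastanov, Multivariate multicycle codes for complete single-shot decoding, arXiv:2601.18879.
\bibitem{Menon} V. Menon {\it et al.}, Single-shot magic state factories for quantum LDPC codes, arXiv:2610.10731.
\bibitem{BH} S. Bravyi and M. B. Hastings, Homological product codes, arXiv:1311.0885.
\bibitem{GG} L. Golowich and V. Guruswami, Quantum LDPC codes of almost linear distance via homological products, arXiv:2411.03646.
\bibitem{DLV} I. Dinur, T.-C. Lin, and T. Vidick, Expansion of high-dimensional cubical complexes with application to quantum locally testable codes, arXiv:2402.07476.
\bibitem{GJ} W. Gay and F. G. Jeronimo, Asymptotically good quantum locally testable codes, arXiv:2609.20780.
\bibitem{CHLT} Y. Chen, M. M.-Y. Huang, Y. Liu, and E.-C. Tang, Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs, arXiv:2609.28028.
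\bibitem{BLN} M. Bafna, A. Li, and Q. T. Nguyen, Good quantum locally testable codes from product expansion, arXiv:2609.26735. This construction is conditional on a variant of a product-expansion conjecture of Bafna and Vyas.
\bibitem{KP} G. Kalachev and P. Panteleev, Maximally extendable product codes are good coboundary expanders, arXiv:2501.01411.
\bibitem{Arnault} F. Arnault, P. Gaborit, W. Rozendaal, N. Saussay, and G. Z\'emor, A variant of the Bravyi--Terhal bound for arbitrary boundary conditions, arXiv:2502.04995.
\bibitem{Saito} K. Saito, On a generalization of de Rham lemma, Ann. Inst. Fourier {\bf 26}, no.~2, 165 (1976).
\bibitem{Eagon} J. A. Eagon and D. G. Northcott, Ideals defined by matrices and a certain complex associated with them, Proc. R. Soc. London A {\bf 269}, 188 (1962).
\end{thebibliography}

\end{document}
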